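\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[onehalfspacing]{setspace}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sgn}{\operatorname{sign}}

\begin{document}

\title{The Model Selection Curse:\\ An Elementary Treatment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An agent reports a personal characteristic to a ``statistician'', who uses
a penalized regression to choose an action for him. Eliaz and Spiegler
showed that honesty is optimal when the sample noise is symmetric, and that
skewed noise can reward lying even in arbitrarily large samples. We give
short, self-contained proofs of both results. The first needs only that the
estimated slope is an odd, monotone function of the unpenalized slope. The
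second, originally obtained from large-deviation theory, follows from two
second-moment bounds.
\end{abstract}

\section{Introduction}

A recommendation system learns from some people and then acts for others.
Suppose that it has no agenda beyond predicting what its next user wants.
It would seem that this user has nothing to gain by giving it false
information about himself. Eliaz and Spiegler (2019), henceforth ES, showed
that this is wrong when the system selects its explanatory
variables.\footnote{Proposition numbers, and all our comments on the
original proofs, refer to the October 2018 version, arXiv:1810.02888. We
keep its numbering.} A false report has consequences only in samples that
lead the system to select the variable in question, and such samples can be
very unrepresentative. They named this effect the ``model selection curse''.

Two results of ES mark out the scope of the curse. Under symmetric noise,
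the user never gains from lying (their Proposition 2). Under skewed
Bernoulli noise he may gain, and an explicit inequality describes the
parameters for which he continues to do so as the sample grows (their
Proposition 3). The proof of the first result assumes a density, writes the
expected slope as a sum of truncated integrals, and integrates by parts. The
proof of the second passes to empirical distributions, invokes Sanov's
theorem and the conditional limit theorem, and minimizes a relative entropy
in four variables subject to two constraints.

Our question is: \textit{how much of this apparatus do the results need?}
All of it can be dispensed with. For the first result, a pointwise
inequality replaces the integration, and no density is required. For the
second, the key observation is that a certain quadratic function of two
noise terms has mean zero and vanishes whenever the terms differ, while
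selection depends on the two terms only through their difference. As a
result, the textbook proof of the weak law of large numbers applies to this
function \textit{even after conditioning on selection}. This yields a
quadratic equation whose root determines the ES threshold. Beyond basic
properties of expectations, the only tool we use is Chebyshev's
inequality.\medskip

\noindent\textit{Related literature}

\noindent The model and the results are due to ES. We also retain two of
their steps: factoring the gain from a lie, and the reflection that opens
the proof of Proposition \ref{symmetric}. Eliaz and Spiegler (2022) extend
the model to several explanatory variables. Caner and Eliaz (2024) give
sufficient conditions for large-sample incentive-compatibility of the
high-dimensional LASSO. We are not aware of an earlier simplification of the
two proofs.

Our large-sample argument has relatives in statistics and probability.
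Broman et al. (2011, Theorem 3.7) prove a law of large numbers for
independent binomials conditioned on a large sum, which is essentially the
limit at issue here; they derive it from finer results on the conditional
distributions. Our quadratic equation is a form of Cornfield's (1956)
large-sample equation for $2\times 2$ tables, and the fact that it holds
exactly in conditional expectation is a classical cross-product identity
(see Mantel and Hankey (1975)). Deleting one observation at a time, as in
Step 1 below, is a standard device of Stein's method (Chen et al. (2011)).
Counting overlapping pairs, as in Step 2, is the usual variance bound for
U-statistics (Hoeffding (1948)). We do not rely on any result from these
works.

\section{A Model}

The \textit{agent} has a private characteristic $x\in\{0,1\}$ and an ideal
action $f(x)=\beta_0+\beta_1x$. His payoff from action $a$ is $-(a-f(x))^2$.
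For each value of $x$, the \textit{statistician} sees $N$ observations
$y_x^n=f(x)+\varepsilon_x^n$, $n=1,\dots,N$. The $2N$ noise terms are i.i.d.\
with mean zero. (The basic model of ES is the case $N=1$.) He solves
\begin{equation}
\min_{b_0,b_1}\quad \frac1N\sum_{x=0,1}\sum_{n=1}^N(y_x^n-b_0-b_1x)^2
+c_0\mathbf{1}_{b_1\neq0}+c_1|b_1|  \label{problem}
\end{equation}
where $c_0,c_1\geq0$, and ties are resolved in favor of $b_1\neq 0$. The
solution is the \textit{estimator}. The agent submits a report
$r\in\{0,1\}$ without seeing the sample, and receives the action
$\hat f(r)=b_0+b_1r$. The realized \textit{gain from lying} of type $x$ is
therefore
\begin{equation*}
G_x=[\hat f(x)-f(x)]^2-[\hat f(1-x)-f(x)]^2
\end{equation*}

\begin{definition}
The estimator is \textbf{incentive-compatible} if, for every
$(\beta_0,\beta_1)$, neither type obtains a higher expected payoff by lying.
\end{definition}

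Expectations are taken over the noise. Since the requirement is imposed at
every $(\beta_0,\beta_1)$, it is equivalent to the optimality of honesty
under every prior over these parameters.

\section{Analysis}

Let $\bar\varepsilon_x=\frac1N\sum_n\varepsilon_x^n$, and denote
\begin{equation*}
D=\bar\varepsilon_1-\bar\varepsilon_0\qquad
S=\bar\varepsilon_1+\bar\varepsilon_0\qquad
c=c_1+\sqrt{2c_0}
\end{equation*}
As a difference of i.i.d.\ variables, $D$ is symmetric around zero, whatever
the noise distribution. We begin by expressing the estimator in these
coordinates.

\begin{proposition}
\label{estimator}The solution to (\ref{problem}) satisfies
$\hat f(0)+\hat f(1)=f(0)+f(1)+S$ and $b_1=h(D+\beta_1)$, where
\begin{equation*}
h(z)=\sgn(z)\,(|z|-c_1)\,\mathbf{1}_{|z|\geq c}
\end{equation*}
In particular, $h$ is odd and non-decreasing.
\end{proposition}

The proof amounts to completing a square and appears in the
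Appendix.\footnote{ES state the threshold as $\sqrt{c_1^2+2c_0}$, because
their comparison of the two models omits the cost $c_1|b_1|$. The thresholds
agree when $c_0c_1=0$, and both make $h$ odd and non-decreasing. Our proofs
of Propositions \ref{symmetric} and \ref{large} are thus valid for either.}
Factoring the difference of squares gives
$G_x=[\hat f(x)-\hat f(1-x)][\hat f(0)+\hat f(1)-2f(x)]$, that is,
\begin{equation}
G_1=h(D+\beta_1)(S-\beta_1)\qquad G_0=h(D+\beta_1)(-S-\beta_1)  \label{gain}
\end{equation}
We may assume that the noise has finite variance.\footnote{The action
$\hat f(r)$ is always within $c/2$ of $f(r)+\bar\varepsilon_r$. With
infinite variance, both reports thus have expected payoff $-\infty$, and
incentive-compatibility is trivial.} Since $|h(z)|\leq|z|$, all expectations
below are then finite, and incentive-compatibility means $\E G_x\leq0$ for
$x=0,1$. The following example, taken from ES, shows that it can
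fail.\medskip

\noindent\textit{An example: Bernoulli noise}

\noindent Let each noise term equal $-1$ with probability
$p\in(\frac12,1)$, and $d=p/(1-p)>1$ otherwise. Take $N=1$, $c_1=0$, $c=d+1$
and $0<\beta_1<d-1$. The slope is non-zero only when
$(\bar\varepsilon_0,\bar\varepsilon_1)=(-1,d)$. In that event $b_1>0$ and
$S=d-1>\beta_1$, so $\E G_1>0$ by (\ref{gain}). $\square$\medskip

Symmetry rules out such examples, for all $c_0,c_1$ and $N$, and with or
without a density.

\begin{proposition}
\label{symmetric}Under any noise distribution that is symmetric around zero,
the estimator is incentive-compatible.
\end{proposition}

\begin{proof}
The map $(\bar\varepsilon_0,\bar\varepsilon_1)\mapsto
(-\bar\varepsilon_1,-\bar\varepsilon_0)$ preserves the joint distribution,
fixes $D$ and reverses the sign of $S$. Hence $\E[h(D+\beta_1)S]=0$. Because
$D$ is symmetric and $h$ is odd, $\E h(D+\beta_1)=-\E h(D-\beta_1)$. Thus,
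by (\ref{gain}),
\begin{equation*}
\E G_x=-\beta_1\E h(D+\beta_1)
=-\tfrac12\,\E\big[\beta_1\big(h(D+\beta_1)-h(D-\beta_1)\big)\big]
\end{equation*}
for both types. The expression in square brackets is never negative, since
$h$ is non-decreasing.
\end{proof}\medskip

Intuitively, symmetric noise makes selection uninformative about the
direction of the error in the overall level of the predictions. What remains
is whether the slope has the right sign on average, and an odd, monotone
transformation cannot reverse that sign. The formula for $h$ plays no role,
so the proof also covers an added Ridge penalty, which merely rescales $h$
and moves its threshold.

\section{Why Does the Curse Survive Large Samples?}

Return to Bernoulli noise. Following ES, fix $c_1=0$ and $\beta_1>0$, so
that $c=\sqrt{2c_0}$, and let $N\to\infty$. The report can matter only in
the \textit{pivotal event} $\{D\in A\}$, where
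\begin{equation*}
A=\{z:|z+\beta_1|\geq c\}
\end{equation*}
The closed set $A$ has a unique point nearest to zero, namely
$t=\max\{c-\beta_1,0\}$, and it contains $[t,\infty)$. If $t>d+1$, the
pivotal event is impossible and reports are irrelevant for every $N$. We
therefore assume $t\leq d+1$.\footnote{The proof in ES imposes the stronger
restriction $c+\beta_1<d+1$.}

Write $\Pr^*$ and $\E^*$ for probability and expectation conditional on the
pivotal event. Since $\E G_x=\Pr(D\in A)\,\E^*G_x$, the conditional gain has
the same sign as the unconditional one. As in ES, incentive-compatibility is
\textit{violated in the limit} if $\lim_N\E^*G_x>0$ for some $x$. Denote
$\kappa=2d/(d-1)$.

\begin{proposition}
\label{large}Incentive-compatibility is violated in the limit if and only if
\begin{equation}
\beta_1<\frac{c_0}{\sqrt{2c_0}+\kappa}  \label{threshold}
\end{equation}
\end{proposition}

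\begin{proof}
In view of (\ref{gain}), we need the limits of $D$ and $S$ in
$\Pr^*$-probability.\medskip

\noindent\textit{Step 1: $D\to t$.} Write $D=\sum_n\xi_n$, where
$\xi_n=(\varepsilon_1^n-\varepsilon_0^n)/N$ has mean zero, is independent of
$D-\xi_n$, and satisfies $|\xi_n|\leq\delta=(d+1)/N$. Let
$\phi(z)=\sgn(z)\max\{|z|-t-\delta,0\}$. Then
\begin{equation*}
\E[\phi(D)^2]\leq\E[D\phi(D)]
=\sum_n\E\big[\xi_n\big(\phi(D)-\phi(D-\xi_n)\big)\big]
\leq N\delta^2\Pr(|D|\geq t)
\end{equation*}
because $\phi(D)$ and $\phi(D-\xi_n)$ differ by at most $\delta$, and both
vanish when $|D|<t$. By the symmetry of $D$,
$\Pr(|D|\geq t)\leq2\Pr(D\in A)$. Hence
$\E^*[\phi(D)^2]\leq2N\delta^2\to0$, and Chebyshev's inequality gives
$\Pr^*(|D|>t+\eta)\to0$ for every $\eta>0$. Since $A$ is closed and $t$ is
its only point in $[-t,t]$, it follows that $D\to t$.\medskip

\noindent\textit{Step 2: $S\to s=\sqrt{t^2+\kappa^2}-\kappa$.} Define
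\begin{equation*}
Z_{mn}=4\varepsilon_0^m\varepsilon_1^n+2\kappa(\varepsilon_0^m+\varepsilon_1^n)
\qquad
Q=\frac1{N^2}\sum_{m,n}Z_{mn}=S^2-D^2+2\kappa S
\end{equation*}
Each $Z_{mn}$ has mean zero, and it vanishes when
$\varepsilon_0^m\neq\varepsilon_1^n$, because $-4d+2\kappa(d-1)=0$. So
whenever $Z_{mn}\neq0$, $D$ coincides with
$D'=D-(\varepsilon_1^n-\varepsilon_0^m)/N$, which involves neither of these
two noise terms. If $i\neq m$ and $j\neq n$, then $Z_{mn}$ is independent of
$(Z_{ij},D')$, and therefore
\begin{equation*}
\E[Z_{mn}Z_{ij}\mathbf{1}_{D\in A}]=\E[Z_{mn}Z_{ij}\mathbf{1}_{D'\in A}]=0
\end{equation*}
This leaves at most $2N^3$ of the $N^4$ terms in the expansion of
$\E^*[Q^2]$. Hence $\E^*[Q^2]\leq(2/N)\max Z_{11}^2$, and $Q\to0$. Since
$S\geq-2>-\kappa$, we obtain $S=\sqrt{D^2+\kappa^2+Q}-\kappa\to s$.\medskip

In the pivotal event, $h(D+\beta_1)=D+\beta_1$. As $D$ and $S$ are uniformly
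bounded, (\ref{gain}) gives
\begin{equation*}
\E^*G_1\to(t+\beta_1)(s-\beta_1)\qquad
\E^*G_0\to-(t+\beta_1)(s+\beta_1)<0
\end{equation*}
A violation thus occurs exactly when $s>\beta_1$, that is, when
$t^2>\beta_1^2+2\kappa\beta_1$. If $\beta_1<c$, substituting
$t=\sqrt{2c_0}-\beta_1$ turns this inequality into (\ref{threshold}). If
$\beta_1\geq c$, then $t=0$ and both inequalities fail.
\end{proof}\medskip

The limits in the proof also tell us who lies in large finite samples. Type
$0$ strictly prefers honesty for all large $N$. Type $1$ strictly prefers
lying for all large $N$ if (\ref{threshold}) holds, and honesty if it is
strictly reversed. At equality, his conditional gain tends to zero.

The argument has a simple picture. A large sample places $(D,S)$ near the
hyperbola $(S+\kappa)^2-D^2=\kappa^2$, and Step 2 shows that conditioning on
$D$ cannot change this. Without conditioning, the sample settles at the
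origin. When $\beta_1<c$, selection pushes it along the hyperbola just far
enough to reach $D=t$, and this raises both predictions. If $s>\beta_1$,
even their midpoint exceeds the ideal action of type $1$, who then asks for
the lower of the two.

\section{Conclusion}

In this model, the difference between the two groups' average errors
determines whether a report matters, and their sum determines whether the
two predictions are jointly too high or too low. Both results of ES describe
what the difference reveals about the sum. Under symmetric noise, the sum
has conditional mean zero, and monotonicity of the estimator does the rest.
Under Bernoulli noise, the difference asymptotically pins down the sum
through a quadratic equation. That equation is special to noise with two
values, which is the case ES consider. For richer noise distributions,
large-deviation methods remain the natural tool.

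\section*{Appendix: Proof of Proposition \ref{estimator}}

Let $\bar y_x=f(x)+\bar\varepsilon_x$ and $z=\bar y_1-\bar y_0=D+\beta_1$.
Up to a constant, the first term in (\ref{problem}) equals
\begin{equation*}
\sum_{x=0,1}(\bar y_x-b_0-b_1x)^2
=\tfrac12(\bar y_0+\bar y_1-2b_0-b_1)^2+\tfrac12(z-b_1)^2
\end{equation*}
The intercept is not penalized, so it sets the first square on the right to
zero. This gives $\hat f(0)+\hat f(1)=f(0)+f(1)+S$. Relative to a zero
slope, a slope $b_1\neq0$ then lowers the objective by
\begin{equation*}
zb_1-\tfrac12b_1^2-c_1|b_1|-c_0
\end{equation*}
If $|z|\leq c_1$, this is negative. Otherwise it is uniquely maximized at
$b_1=\sgn(z)(|z|-c_1)$, where it equals $\frac12(|z|-c_1)^2-c_0$. This value
is non-negative exactly when $|z|\geq c$. Hence $b_1=h(z)$. The function $h$
is odd, and it is non-decreasing because $c\geq c_1$.
\rule{0.5em}{0.5em}

\end{document}
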